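\documentclass[12pt]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{No closed-form metric for rotating black holes in Gauss-Bonnet and Lovelock gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies rotating Lovelock black holes at second order in the rotation parameter $a$, exactly in the couplings, in flat and anti-de Sitter spaces. From the action we derive one radial equation for the gauge invariant squashing of the spheres, valid in any dimension and for any angular momenta. Its unique regular solution completes the second order metric when the angular momenta are equal. We then prove that the squashing is not a Liouvillian function. As a result, no family of rotating black holes that continues the static one can be written, in any coordinates, in terms of algebraic functions, exponentials and quadratures. In five dimensional Gauss-Bonnet gravity with positive coupling on the Einstein branch this holds for every mass. It extends to generic Lovelock theories in all dimensions, under positivity conditions on the background and outside a countable set of masses.
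\end{abstract}

\maketitle

\section{Introduction}

Lovelock gravity \cite{Lovelock} extends general relativity to higher dimensions while keeping the field equations of second order. Its quadratic member, the Gauss-Bonnet term, also arises in string theory. The static spherical black holes are known exactly \cite{BD,Wheeler,Cai}, and are determined by one algebraic equation. Their tensor perturbations have been analyzed in \cite{DG,TS}.

Much less is known about the analogue of the Myers-Perry metric \cite{MP}. Kim and Cai \cite{KC} found the Gauss-Bonnet solution at first order in $a$, and it is now known for all Lovelock theories and all angular momenta \cite{Gray}. Yue, Zou, Yu and Yang \cite{Yue} proposed an algebraic metric at order $a^2$ in five dimensions, and varied its two radial functions in the action. The Kerr-Schild ansatz fails at generic couplings, although it gives exact metrics at special ones \cite{Anabalon,Ett,Cvetic}. Beyond first order in $a$, the results at generic couplings are numerical \cite{BR,BKKR,Agurto} or perturbative in the coupling \cite{KZ,MLL,QC,Laporte}. Finding an exact rotating metric is still regarded as an open problem \cite{Agurto,Laporte}. The obstructions known to us apply only to particular ans\"atze.

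In this paper we show that the problem has no solution in closed form, where this term has its standard meaning from differential algebra. No ansatz is made for the terms of order $a^2$, and the coordinates are arbitrary. The obstruction comes from a component of the field equations which is not tested by the two variations made in \cite{Yue}, and which the metric given there does not satisfy.

In section II we derive this equation from the action, solve it, and give the metric for equal angular momenta. Section III proves that there is no closed form, and section IV summarizes the results. Some intermediate steps are collected in the appendixes.

\section{Slowly rotating Lovelock black holes at second order}

In $D=n+2\geq5$ dimensions the Lovelock action of order $m\leq(n+1)/2$ is
\begin{equation}
{\cal I}=\frac{1}{16\pi G}\int d^Dx\sqrt{-g}\,{\cal L},\qquad
{\cal L}=\sum_{k=0}^m\frac{\alpha_k}{2^k}\,\delta^{a_1b_1\cdots a_kb_k}_{c_1d_1\cdots c_kd_k}
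R^{c_1d_1}{}_{a_1b_1}\cdots R^{c_kd_k}{}_{a_kb_k}.
\end{equation}
The static black hole has metric function $f=1-r^2\psi$, where \cite{Wheeler}
\begin{equation}
r^{n+1}W(\psi)=\mu,\qquad W(\psi)=\sum_{k=0}^m w_k\psi^k,\qquad w_k=\frac{(n-1)!\,\alpha_k}{(n+1-2k)!}.
\label{static}
\end{equation}
A dot denotes $d/d\psi$ and a prime $d/dr$. At infinity $\psi$ tends to a root $\psi_\infty$ of $W$. We put
\begin{equation}
u=\psi-\psi_\infty,\qquad b=\dot W(\psi_\infty),\qquad T=r^{n-1}\dot W,
\end{equation}
and note that $r^{n+2}\dot W\psi'=-(n+1)\mu$. Throughout we make the following assumption.

\medskip\noindent
(A) \emph{We have $\mu>0$, $b>0$ and $\psi_\infty\leq0$. The function $f$ has a simple zero $r_h>0$ and is positive for $r>r_h$. For $r\geq r_h$ we have $T>0$, $T'>0$ and $T''\geq0$.}
\medskip

The signs of $T'$ and $T''$ are those familiar from tensor stability \cite{TS}. For Gauss-Bonnet gravity we take
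\begin{equation}
W=l^{-2}+\psi+\alpha\psi^2,\qquad b=\sqrt{1-4\alpha/l^2}>0,\qquad T=\sqrt{b^2r^{2n-2}+4\alpha\mu r^{n-3}},
\label{GB}
\end{equation}
with $l=\infty$ allowed. If $\alpha>0$ and $D\neq6$, then $T$ is the Euclidean norm of two convex nondecreasing powers of $r$, so the conditions on $T$ hold for every mass.

Let $\gamma_{AB}$ be the metric of the unit sphere $S^n$ and $\xi\neq0$ any of its Killing vectors. The choice of $\xi$ fixes the ratios of the angular momenta. By a slowly rotating black hole we mean a stationary metric
\begin{equation}
ds^2=-fdt^2+\frac{dr^2}{f}+r^2\gamma_{AB}(d\theta^A-a\omega\xi^Adt)(d\theta^B-a\omega\xi^Bdt)+a^2H+O(a^3)
\label{metric}
\end{equation}
which solves the field equations through order $a^2$. Here $\omega=u+{\rm const}$ is the first order solution \cite{KC,Gray}, and $H$ is an arbitrary smooth stationary symmetric tensor on $r>r_h$. The transverse traceless (TT) part of $H_{AB}/r^2$ on the spheres is unchanged by coordinate transformations of order $a^2$. We require it to be bounded at the horizon and to vanish at infinity. These are the only boundary conditions we use.

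Up to total derivatives, the Lagrangian in a time slicing is \cite{TZ}
\begin{equation}
\sqrt{-g}\Big[\bar{\cal L}-2\frac{\partial\bar{\cal L}}{\partial\bar R^{kl}{}_{ij}}K^k_iK^l_j+O(K^4)\Big],
\label{ADM}
\end{equation}
where $\bar{\cal L}$ is ${\cal L}$ evaluated on the curvature $\bar R$ of the slices, and the extrinsic curvature $K$ is of order $a$. We vary the metric of the spheres by $r^2\eta(r)\hat Y_{AB}$, where $\hat Y$ is a TT harmonic with $(2-\nabla^2)\hat Y=\lambda\hat Y$. Let $\hat h(r)$ be the coefficient of $\hat Y$ in $H_{AB}/r^2$. As shown in the appendixes, the variation of Eq.~(\ref{ADM}) at order $a^2$, to be integrated over $r$ and the unit sphere, is
\begin{align}
&\frac{\eta\,|\hat Y|^2}{2(n-1)}\Big[(r^2fT'\hat h')'-\frac{\lambda\,rT''}{n-2}\hat h\Big]\nonumber\\
&\quad+\frac12r^{n+2}\psi'^2\,\hat Y(\xi,\xi)\Big[\dot W\eta+\frac{\ddot W}{(n-1)(n-2)}\Big(\frac{(n-2)f\eta'}{r}-\frac{\lambda\eta}{r^2}\Big)\Big].
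\label{variation}
\end{align}
The TT part $Y$ of $\xi_A\xi_B$ is a nonzero harmonic with $\lambda=2(n+1)$; see again the appendixes. Only this harmonic is sourced, and $\int Y(\xi,\xi)=\int|Y|^2$. Its coefficient $h(r)$ therefore obeys
\begin{equation}
(Ph')'-Qh=-(n-1)r^{n+2}\psi'^2\dot W+c\,r^n\psi'^2\ddot W+(r^{n+1}f\psi'^2\ddot W)',
\label{heq}
\end{equation}
where
\begin{equation}
P=r^2fT',\qquad Q=c\,rT'',\qquad c=\frac{2(n+1)}{n-2}.
\end{equation}
Eq.~(\ref{static}) gives the identities
\begin{align*}
r^n\psi'^2\ddot W&=rT'\psi'+(n^2-1)\mu/r^3,\\
(P\psi')'&=(r^{n+1}f\psi'^2\ddot W)'+(n^2-1)\mu(\psi'+2/r^3).
\end{align*}
With $h=u+\chi$, Eq.~(\ref{heq}) then reduces to
\begin{equation}
(P\chi')'=Q\chi+S,\qquad S=c\Big[r(T'u)'+\frac{3(n-1)\mu}{r^3}\Big].
\label{master}
\end{equation}
In Einstein gravity $S=0$, and $h=\mu/r^{n+1}$ is the Myers-Perry value.

The homogeneous equation
\begin{equation}
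(Py')'=Qy
\label{hom}
\end{equation}
has exponents $0,0$ at the horizon. Its bounded solutions are the multiples of the analytic solution $y_H$ with $y_H(r_h)=1$. Since $Py_H'=\int_{r_h}^rQy_H\,dr$, assumption (A) makes $y_H$ positive and nondecreasing. Hence no nonzero homogeneous solution meets both boundary conditions. The same argument applies to every $\lambda$, so all unsourced TT harmonics are absent and $h$ is unique.

At infinity the solutions of Eq.~(\ref{hom}) behave as $r^{-n-1}$, and as $r^2$ (flat) or $1$ (AdS). The function $y_H$ has the second behavior, and $y_\infty=y_H\int_r^\infty dr/(Py_H^2)$ has the first. The $r^{-3}$ terms in $S$ cancel, leaving $S=O(r^{-n-4})$. We thus obtain
\begin{equation}
\chi=-y_\infty\int_{r_h}^ry_HS\,dr-y_H\int_r^\infty y_\infty S\,dr .
\label{green}
\end{equation}
This solution is bounded, hence analytic, at $r_h$, and $\chi=O(r^{-n-1})$ at infinity. So every slowly rotating black hole has $H^{TT}_{AB}=r^2(u+\chi)Y_{AB}$ with $\chi$ given by Eq.~(\ref{green}).

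For equal angular momenta in odd $D$ we have $|\xi|=1$ and $Y=\xi\xi-\gamma/n$, and the whole metric can be found. Write
\begin{equation}
ds^2=-N^2Fdt^2+\frac{dr^2}{F}+r^2(\gamma_{AB}+a^2hY_{AB})(d\theta^A-au\xi^Adt)(d\theta^B-au\xi^Bdt)
\label{equal}
\end{equation}
with $F=1-r^2\Psi$. By Eq.~(\ref{ADM}), the Lagrangian for $N$ and $\Psi$ through order $a^2$ is
\[
nN\big(r^{n+1}W(\Psi)\big)'+\frac{a^2}{2N}r^{n+2}\dot W(\Psi)\,\psi'^2 .
\]
Its variations give
\[
n\big(r^{n+1}W(\Psi)\big)'=-\tfrac12a^2(n+1)\mu\psi',\qquad 2nN'=a^2r\psi'^2\ddot W/\dot W .
\]
Both integrate at once:
\begin{equation}
F=f-\frac{a^2}{2n}r^3u\psi',\qquad N=1-\frac{a^2}{2n}\big[(n+1)u+r\psi'\big].
\label{FN}
\end{equation}
The unitary symmetry and the simultaneous reversal of $t$ and $\xi$ leave two other field equations. The $t\xi$ equation is odd in $a$ and holds at first order. The trace over the sphere follows from the Bianchi identity. Hence Eqs.~(\ref{green})--(\ref{FN}) give a regular black hole through order $a^2$, exactly in all couplings.

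In five dimensions, with $W$ as in Eq.~(\ref{GB}) and $\alpha\neq0$, we set
\begin{equation}
x=r^2,\qquad \kappa=\frac{4\alpha\mu}{b^2},\qquad \sigma=\sqrt{1+\frac{\kappa}{x^2}},\qquad \chi=\frac{b}{2\alpha}(Z+1).
\end{equation}
Then $f=1+x(1-b\sigma)/(2\alpha)$ and $T'=2br/\sigma$, and Eq.~(\ref{master}) becomes
\begin{equation}
\Big(\frac{x^2f}{\sigma}Z_x\Big)_x-\frac{2(3\sigma^2-2)}{\sigma^3}Z=3\sigma^2-1 .
\label{five}
\end{equation}
As a check, take $l=\infty$ and expand to first order in $\alpha$. The equation is $(x(x-\mu)\chi_x)_x-2\chi=42\alpha\mu^2/x^4$, so
\begin{equation}
\chi=-\frac{14\alpha}{3}\Big(\frac1{r^4}+\frac{\mu}{r^6}\Big)+O(\alpha^2).
\label{KZcheck}
\end{equation}
This agrees with the TT part of the analytic solution in Eq.~(19) of \cite{KZ}.

We can also test the metric of \cite{Yue}. After its angle $\phi$ is rescaled by $1+a^2/(2l^2)$ to remove a conical singularity, it has
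\[
H_{AB}d\theta^Ad\theta^B=(1+r^2/l^2)(\cos^2\theta\,d\theta^2+\sin^2\theta\,d\phi^2)+r^2(\psi+2/l^2)\sin^4\theta\,d\phi^2 .
\]
The first term is a Hessian plus a trace, so $h=\psi+2/l^2$ and $Z$ is constant. No constant solves Eq.~(\ref{five}). That metric is therefore not a solution at order $a^2$.

\section{Absence of a closed form}

A function of coordinates $z^1,\dots,z^D$ is \emph{Liouvillian} \cite{Singer} if it lies in a field of meromorphic functions, on some connected open set, built from $\mathbb C$ in finitely many steps. Each step adjoins a function $v$ of one of three kinds: $v$ is algebraic over the previous field, or all $\partial v/\partial z^i$ lie in that field, or all $v^{-1}\partial v/\partial z^i$ do. This class contains the elementary functions, polylogarithms, elliptic integrals and all their iterated integrals.

We say that the metric (\ref{metric}) has a \emph{closed form} if, in some coordinates on some open part of the exterior, the components of the metric and of the Killing vector $\partial_t$ have Liouvillian Taylor coefficients through order $a^2$. The coordinates may depend smoothly on $a$. This covers any exact metric built by the above steps from functions meromorphic in $(z,a)$ near $a=0$, because each step preserves the property of having Liouvillian Laurent coefficients in $a$.

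Einstein gravity and degenerate couplings must be left out. From Eq.~(\ref{static}),
\begin{equation}
T'=r^{n-2}\,U/\dot W,\qquad U=(n-1)\dot W^2-(n+1)W\ddot W ,
\end{equation}
and our second assumption is the following.

\medskip\noindent
(B) \emph{The degree of $W$ is $m\geq2$, and the polynomials $W$, $\dot W$, $U$ have only simple roots. If $D=2m+1$, then $U$ has its maximal degree $2m-4$. If $W(0)=0$, then $\psi_\infty=0$.}
\medskip

The conditions on the roots and the degree are generic. (For $m\geq3$, a double root of $U$ at a given point with $W\neq0$ fixes both the second and the third derivative of $W$ there.) For Eq.~(\ref{GB}) we have $U=(n-1)b^2+2(n-3)\alpha W$, and (B) holds for every $\alpha\neq0$ in every dimension.

\medskip\noindent
\textbf{Theorem.} \emph{Assume} (A) \emph{and} (B)\emph{. Then no slowly rotating black hole (\ref{metric}), with any $\xi\neq0$, has a closed form}
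\begin{enumerate}
\item \emph{for any $\mu$, in the Gauss-Bonnet theory (\ref{GB}) with $D=5$;}
\item \emph{for all but finitely many $\mu$, if $D\geq2m+2$;}
\item \emph{for all but countably many $\mu$, if $D=2m+1\geq7$.}
\end{enumerate}

The rest of this section is the proof. We recover $r$ and $\chi$ from local invariants, reduce the problem to two algebraic statements, and settle these in the three cases.

\textbf{An invariant description of $\chi$.} Let $V=-g(\partial_t,\partial_t)=f+O(a^2)$, and let $g+\partial_t^\flat\otimes\partial_t^\flat/V$ be the metric on the space of orbits of $\partial_t$. Where $f'\neq0$, a level set of $V$ in this space is a sphere of constant $r$ displaced at order $a^2$. Its induced metric is
\[
r^2\big[\gamma+a^2\Phi(r)Y\big]+O(a^3),\qquad \Phi=h+r^2\omega^2/f ,
\]
up to a conformal change and a diffeomorphism of order $a^2$.

The round sphere has vanishing Weyl and Cotton tensors, so neither change affects the Cotton tensor at this order. That tensor is a nonzero constant times $a^2\Phi\,(\nabla_CY_{AB}-\nabla_BY_{AC})$. The bracket has divergence $(\nabla^2-n)Y_{AB}=-3nY_{AB}\neq0$. Hence the squared norm of the Cotton tensor of the level sets is a scalar of the form
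\begin{equation}
a^4{\cal N}+O(a^5),\qquad {\cal N}=r^{-6}\Phi(r)^2\,\nu(\theta),
\end{equation}
with $\nu$ analytic and not identically zero.

Suppose that there is a closed form. Then $f=V|_{a=0}$ is a Liouvillian function of $z$, and so is $r$, which is algebraic over $\mathbb C(f)$. The scalar ${\cal N}$ is Liouvillian too, since it is obtained from the Taylor coefficients through order $a^2$ by differentiation and algebraic operations. If $\Phi\equiv0$, then $h$ is algebraic in $r$. Otherwise, in the static metric,
\[
\nabla f\cdot\nabla\log{\cal N}=ff'\,(2\Phi'/\Phi-6/r).
\]
So $\Phi'/\Phi$ is Liouvillian, and $\Phi$ is the exponential of an integral of Liouvillian functions. In both cases $r(z)$ and $\chi(r(z))$ are Liouvillian.

\textbf{Reduction to algebra.} Let ${\cal C}$ be the compact Riemann surface of $r^{n+1}W(\psi)=\mu$, and $\mathbb K=\mathbb C(r,\psi)$ its function field. It contains $P$, $Q$ and $S$. The Galois group of Eq.~(\ref{hom}) over $\mathbb K$ lies in $SL_2(\mathbb C)$, because $P$ times the Wronskian is constant. It contains a nontrivial unipotent element, namely the monodromy around the horizon. By the classification of the algebraic subgroups of $SL_2(\mathbb C)$ \cite{Kovacic,vdPS}, it is either the whole group or triangularizable. In the second case some solution has $y'/y\in\mathbb K$. In the first case the lemma in the appendixes shows that $\chi\in\mathbb K$. It is therefore enough to exclude the following two possibilities:
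\begin{enumerate}
\item[(i)] Eq.~(\ref{hom}) has a solution $y\neq0$ with $y'/y\in\mathbb K$.
\item[(ii)] The solution (\ref{green}) belongs to $\mathbb K$.
\end{enumerate}

At a zero of $f$ with $r\neq0,\infty$ we have $\mu^2=W^2/\psi^{n+1}$. This zero can be multiple, or meet a zero of $\dot W$ or $U$, only if $\psi$ is a root of the nonzero polynomial $\dot WU\,[2\psi\dot W-(n+1)W]$. We discard these finitely many values of $\mu$. Away from $r=0$, the singular points on ${\cal C}$ are then of three types, all regular singular.

(a) \emph{Zeros of $fT'$.} Here $P$ has a simple zero, $Q$ and $S$ are holomorphic, and the exponents are $0,0$. A meromorphic solution of Eq.~(\ref{master}) or (\ref{hom}) has no pole.

(b) \emph{Zeros of $\dot W$.} The local coordinate is $s=\dot W$, with $r-r_0\sim s^2$. Both $T'$ and $P$ have simple poles, while $Q\,dr$ and $S\,dr$ have at most double poles. The exponents are $0,3$, so a meromorphic solution is holomorphic. Then $d(P\chi')$ has at most a double pole and $P\chi'$ at most a simple pole. Thus $\chi'$ is finite, and the same holds for $y'$.

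(c) \emph{The $m$ points at $r=\infty$,} one for each root $\psi_j$ of $W$. If $\psi_j\neq0$, then $P\sim r^{n+2}$ and $Q,S=O(r^{n-2})$, and the exponents in $1/r$ are $0$ and $n+1$. A meromorphic solution is bounded, and its derivative is $O(r^{-3})$. If $\psi_j=0$, the exponents are $-2$ and $n+1$. By (B) this can occur only at the physical infinity $\psi_j=\psi_\infty$, where we know that $\chi=O(r^{-n-1})$.

The points over $r=0$ will also turn out to be regular singular. In case (i), $dy/y$ is therefore a differential on ${\cal C}$ with simple poles. Its residues are local exponents, and they sum to zero.

\textbf{Five dimensions.} We use $x$ as the variable and $\mathbb K=\mathbb C(x,\sigma)$. The product of $\alpha$ and the values of $f$ on the two sheets is $x^2/l^2+x+\alpha-\mu$. Its roots are $r_h^2$ and, for finite $l$, $-l^2-r_h^2$, so they are simple. At $\sigma=0$, $f$ can vanish only if $x=-2\alpha$ and $\mu=-\alpha b^2$. For $\alpha>0$ this contradicts $\mu>0$. For $\alpha<0$, the condition $T(r_h)=r_h^2+2\alpha>0$ gives $\mu>-\alpha b^2$. Hence no mass has to be discarded.

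In case (i), $y$ has no logarithm at the horizon, so it is a multiple of $y_H$. Therefore $y_H$ has an expansion without logarithms at the physical infinity. We substitute such an expansion in the homogeneous part of Eq.~(\ref{five}).

In AdS, $f=-\psi_\infty x+1+O(1/x)$ and we may take $y=1+y_1/x+\cdots$. The orders $x^0$ and $x^{-1}$ give $\psi_\infty y_1=2$ and $y_1=0$, which is impossible. In flat space,
\[
\frac f\sigma=1-\frac\mu x-\frac{\kappa}{2x^2}+\frac{3\kappa\mu}{4x^3}+\cdots,\qquad
\frac{3\sigma^2-2}{\sigma^3}=1+\frac{3\kappa}{2x^2}+O(x^{-4}),
\]
and we may take $y=x+y_0+y_1/x+y_2/x^2+\cdots$. The orders $x^0$ and $x^{-1}$ give $y_0=-\mu/2$ and $y_1=-3\kappa/2$. At order $x^{-2}$ the coefficient $y_2$ drops out, leaving $9\kappa\mu/4=0$. This is again impossible, so (i) is excluded.

In case (ii), $Z$ has poles only at the two points over $x=0$, where $f=f_\pm=1\mp\sqrt{\mu/\alpha}$. A pole of order $k\geq4$ would require $k(k-2)f_\pm=6$. But for $\alpha>0$ we have $\mu>\alpha$, so $f_+<0$ and $f_->2$, while for $\alpha<0$ the $f_\pm$ are not real. So the order is at most three.

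We can write $Z=A(x)+\sigma B(x)$ with Laurent polynomials $A$ and $B$. By (b), $Z_x$ is finite at $\sigma=0$, so $B$ is divisible by $\sigma^2$. Also $Z$ is bounded at both infinities, and $Z=-1+O(x^{-2})$ at the physical one. Together with the bound on the poles, this leaves
\[
Z=C\sigma^3+A,\qquad A=-1-C+\frac{A_2}{x^2}+\frac{A_3}{x^3},
\]
with constants $C,A_2,A_3$. The part of Eq.~(\ref{five}) which is even in $\sigma$ reads
\[
\frac{3C\kappa}{x^2}-\frac{3bA_3}{2\alpha x^2}-2C\Big(1+\frac{3\kappa}{x^2}\Big)=2+\frac{3\kappa}{x^2}.
\]
Hence $C=-1$, $A_3=0$ and $A=A_2/x^2$. The odd part is then
\[
-2A_2\Big(\frac{1+x/(2\alpha)}{x\sigma}\Big)_x-\frac{3\kappa b}{2\alpha}\sigma_x-\frac{2A_2(3\sigma^2-2)}{x^2\sigma^3}=0 .
\]
At $x=0$ the first term is regular and the third has at most a simple pole, but the second has a double pole. This excludes (ii).

\textbf{Dimensions $D\geq2m+2$.} Put $\tau=(n+1)/m-2>0$. Near $r=0$ we have $\psi\sim r^{-\tau-2}$, $T\sim r^\tau$ and $T\psi\simeq m\mu/r^2$. It follows that
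\begin{equation}
P\simeq-\tau m\mu\,r,\qquad Q=O(r^{\tau-1}),\qquad S\simeq6c(m-1)\mu/r^3 .
\label{origin}
\end{equation}
The exponents are $0,0$, and the solution without a logarithm has $ry'/y=O(r^\tau)$.

In case (i), all residues of $dy/y$ are nonnegative, except possibly a residue $-2$ at a flat infinity. So $y$ has exponent $0$ at the points (b) and at every infinity with $\psi_j\neq0$, and it has at most two simple zeros at ordinary points. The function $ry'/y$ on ${\cal C}$ thus has at most two poles, both simple. It vanishes to order at least two at $m-1$ or more infinities, and to total order at least $m\tau=n+1-2m$ over $r=0$. This makes at least $n-1\geq3$ zeros. Hence $y'\equiv0$ and $Q\equiv0$, which is false.

In case (ii), Eq.~(\ref{origin}) shows that $\chi=O(r^{-2})$ over $r=0$, because a stronger pole in $(P\chi')'$ could not be balanced. By (a)--(c), $r^3\chi'$ is holomorphic on all of ${\cal C}$ and vanishes at the physical infinity. Hence $\chi\equiv0$ and $S\equiv0$. This contradicts Eq.~(\ref{origin}), since $m\geq2$.

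\textbf{Dimensions $D=2m+1\geq7$.} There are $m$ unramified points over $r=0$. At these, $r^2\psi$ tends to the roots $v_j$ of $v^m=\mu/w_m$, and $f$ tends to $f_j=1-v_j$. We discard the value of $\mu$ for which some $f_j$ vanishes. By (B), $T'\simeq C_0v_j^{m-3}r^3$ with $C_0\neq0$ independent of $j$. The exponents are therefore
\[
-2\pm\Delta_j,\qquad \Delta_j=\sqrt{4+3c/f_j}.
\]
Each $\Delta_j$, and each sum $\sum_j\pm\Delta_j$, is a nonconstant algebraic function of $\mu$, since exactly one term diverges when one $v_j$ is continued to $1$. We discard the countably many $\mu$ for which any of these functions is an integer. All other exponents on ${\cal C}$ are integers, so the residues of $dy/y$ cannot sum to zero. This excludes (i).

In case (ii), the source $S\simeq6c(m-1)\mu/r^3$ forces
\[
\chi\simeq\frac{2c(m-1)\mu}{C_0v_j^{m-3}(4f_j-c)}\,r^{-6}
\]
at these points. Consider $J=(rf\chi'-ch)/\dot W$. Eq.~(\ref{master}) is equivalent to
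\[
(rT'\dot WJ)'=-cT'(h+r\chi')+3c(n-1)\mu/r^3 .
\]
At a point (b), the right side times $dr$ is holomorphic and $T'\dot W$ is finite and nonzero. So $J$ is finite there. By (c), $J$ is bounded at all infinities, and it is $O(r^{1-n})$ at the physical one. Over $r=0$,
\[
J\simeq C_1\,v_j^{4-2m}\,\frac{6f_j+c}{4f_j-c}\,r^{2m-8},
\]
with $C_1\neq0$ independent of $j$.

If $m\geq4$, then $J$ is holomorphic on ${\cal C}$ and has a zero, so $J\equiv0$. This requires $6f_j+c=0$ for all $j$, which is impossible. If $m=3$, then $n=5$ and $c=4$. The differential $J\,dr/(r^5u\dot W)$ has poles only over $r=0$, and its residues are a common nonzero multiple of $10-6v_j$. These three numbers sum to $30$, contrary to the residue theorem. This excludes (ii) and completes the proof of the theorem.

\section{Concluding remarks}

We have determined the TT part of a rotating Lovelock black hole at order $a^2$, for arbitrary angular momenta and finite couplings. For equal angular momenta we obtained the whole metric at this order. We also proved that, for generic couplings, the metric has no closed form in any coordinates. In particular, no Kerr-Schild, Newman-Janis or other ansatz with Liouvillian functions can produce these families. The obstruction is not seen at low order in the coupling, where Eq.~(\ref{KZcheck}) is rational.

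We have not solved the scalar quadrupole equations that appear for unequal angular momenta, nor proved that the series in $a$ converges. The theorem needs neither. It does not cover degenerate couplings such as the Chern-Simons point, where exact rotating metrics are known \cite{Anabalon,Cvetic}, or solutions without a smooth static limit. It also allows expressions in non-Liouvillian special functions, of which Eq.~(\ref{green}) is an example. We do not know whether any of the discarded masses in $D\geq6$ is a true exception.

\section{Appendixes}

\textbf{Riemann tensors.} We derive Eq.~(\ref{variation}). For a static perturbation $g_{AB}=r^2(\gamma_{AB}+\eta\hat Y_{AB})$, the Gauss and Riccati equations of the spheres give
\begin{align*}
\delta R^{tA}{}_{tB}&=-\tfrac14f'\eta'\,\hat Y^A_B,\qquad
\delta R^{rA}{}_{rB}=-\tfrac12\big(f\eta''+\tfrac12f'\eta'+2f\eta'/r\big)\hat Y^A_B,\\
\delta R^{AC}{}_{BC}&=\Big(\frac{\lambda\eta}{2r^2}-\frac{(n-2)f\eta'}{2r}\Big)\hat Y^A_B ,
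\end{align*}
where $C$ is summed over the sphere. Define ${\cal E}$ by $\delta(\sqrt{-g}{\cal L})=\frac12\sqrt{-g}\,{\cal E}^{ab}\delta g_{ab}$, up to total derivatives. Contracting the background curvature in the Kronecker delta gives the known tensor operator \cite{TS}:
\begin{align*}
\delta{\cal E}^A_B&=-\frac{2T'}{(n-1)r^{n-2}}\big(\delta R^{tA}{}_{tB}+\delta R^{rA}{}_{rB}\big)-\frac{2T''}{(n-1)(n-2)r^{n-3}}\,\delta R^{AC}{}_{BC}\\
&=\frac{\hat Y^A_B}{(n-1)r^n}\Big[(r^2fT'\eta')'-\frac{\lambda rT''}{n-2}\eta\Big].
\end{align*}
The first term of Eq.~(\ref{ADM}) is the static Lagrangian, and by spherical symmetry the other parts of $H$ do not mix with $\hat Y$. Replacing $\eta$ by $a^2\hat h$ in the last formula therefore gives the first line of Eq.~(\ref{variation}).

In the second term of Eq.~(\ref{ADM}) we need $K_{\hat rA}=\frac12a\psi'g_{AB}\xi^B$, where $\hat r$ is the unit radial direction. The components $K_{AB}$ are of order $\eta$ and contribute only at order $\eta^2$, because the background curvature is diagonal. This term is thus
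\[
\tfrac12a^2r^n\psi'^2\,\Pi^A_B\,g_{AC}\xi^B\xi^C,\qquad
\Pi^A_B=\sum_k\frac{k\alpha_k}{2^{k-1}}\,\delta^{AC_1\cdots C_{2k-2}}_{BD_1\cdots D_{2k-2}}\,\bar R^{D_1D_2}{}_{C_1C_2}\cdots ,
\]
with $k-1$ curvature factors, all carrying sphere indices. On the background these have sectional curvature $\psi$. Counting contractions, we find
\[
\Pi^A_B=\dot W\delta^A_B-\frac{2\ddot W}{(n-1)(n-2)}\,\delta R^{AC}{}_{BC}+O(\eta^2),
\]
which gives the second line of Eq.~(\ref{variation}).

\textbf{The harmonic $Y$.} Let $q=|\xi|^2$, and let $q_2$ be $q$ minus its average, so that $\nabla^2q_2=-2(n+1)q_2$. Using $\nabla^A(\xi_A\xi_B)=-\frac12\nabla_Bq$, one checks that
\[
Y_{AB}=\xi_A\xi_B-\frac qn\gamma_{AB}-\frac1{2(n-1)}\Big(\nabla_A\nabla_Bq_2+\frac{2(n+1)}nq_2\gamma_{AB}\Big)
\]
is transverse and traceless. So it is the TT part of $\xi\xi$.

The TT harmonics have $\lambda=\ell(\ell+n-1)$ with $\ell\geq2$, and carry the $O(n+1)$ representations with Young diagram $(\ell,2)$ \cite{RO}. Since $Y$ is quadratic in the antisymmetric matrix defining $\xi$, only $\ell=2$ occurs. At a maximum of $q$ we have $\xi^A\xi^B\nabla_A\nabla_Bq=\frac12|\nabla q|^2=0$. There we also have $(n+1)q_2\leq(n-1)q$, because the average of $q$ is at least $2q_{\max}/(n+1)$. Hence $Y(\xi,\xi)\geq(n-2)q^2/n>0$ at that point, and $Y\neq0$.

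\textbf{Liouvillian coordinates.} When $r$ itself is the coordinate, the following lemma is contained in the results of Davenport and Singer \cite{DS}. We need it for an arbitrary Liouvillian $r(z)$, whose inverse need not be Liouvillian. The proof uses auxiliary derivations in the manner of Ax \cite{Ax}, and a connection form as in \cite{BCFN}.

\medskip\noindent
\textbf{Lemma.} \emph{Let $\mathbb K$ be a finite extension of $\mathbb C(r)$ containing $P\neq0$, $Q$ and $S$. Suppose that $(Py')'=Qy$ has Galois group $SL_2(\mathbb C)$ over $\mathbb K$, and that $(P\chi')'=Q\chi+S$. If $r(z)$ is nonconstant and both $r(z)$ and $\chi(r(z))$ are Liouvillian, then $\chi\in\mathbb K$.}
\medskip

\emph{Proof.} Let $\mathbb F$ be a Liouvillian field containing $\mathbb K$ and $\chi$, and let $\partial$ stand for any $\partial/\partial z^i$. The transcendental steps of the tower give a transcendence basis $t_1,\dots,t_p$. Put $\delta_j=\partial/\partial t_j$ if $t_j$ is an integral, and $\delta_j=t_j\,\partial/\partial t_j$ if it is an exponential. These commute and form a basis of the derivations of $\mathbb F$ over $\mathbb C$. We have $\partial=\sum_j\beta_j\delta_j$, with $\beta_j$ algebraic over $\mathbb C(t_1,\dots,t_{j-1})$. Therefore
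\begin{equation}
[\partial,\delta_k]=-\sum_{j>k}(\delta_k\beta_j)\,\delta_j .
\label{comm}
\end{equation}

Write the equation as $X'={\cal A}X+{\cal B}$, with $X=(\chi,P\chi')^T$ and ${\cal A}$ traceless. For a derivation $\delta$ define $\zeta(\delta)=\delta X-({\cal A}X+{\cal B})\,\delta r$, so that $\zeta(\partial)=0$. With $\zeta_k=\zeta(\delta_k)$, Eq.~(\ref{comm}) gives
\[
\partial\zeta_k=(\partial r){\cal A}\zeta_k-\sum_{j>k}(\delta_k\beta_j)\zeta_j .
\]
Suppose first that all $\zeta_k$ vanish. Then every derivation that kills $r$ kills $\chi$, so $\chi$ is algebraic over $\mathbb K$. The difference of two conjugates of $\chi$ is an algebraic homogeneous solution, which must vanish because the group is $SL_2(\mathbb C)$. Hence $\chi\in\mathbb K$.

Otherwise the last nonzero $\zeta_k$ is a homogeneous solution in $\mathbb F$. A second one follows by a quadrature. We enlarge $\mathbb F$ so that it contains a fundamental matrix $\Gamma$ with $\det\Gamma=1$, and choose the $\delta_k$ anew. Put
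\[
M(\delta)=\Gamma^{-1}(\delta\Gamma-{\cal A}\Gamma\,\delta r)\in\mathfrak{sl}_2(\mathbb F),\qquad M_k=M(\delta_k).
\]
This is a gauge transform of the flat connection $-{\cal A}\,dr$, and $M(\partial)=0$. Flatness and Eq.~(\ref{comm}) give
\[
\partial M_k=-\sum_{j>k}(\delta_k\beta_j)M_j,\qquad [M_k,M_j]=\delta_jM_k-\delta_kM_j .
\]

Let ${\cal U}_k$ be the span of $M_k,\dots,M_p$ over $\mathbb F$. It is stable under every $\partial$, so its reduced echelon basis consists of constant matrices. It is then stable under all $\delta_j$ as well. By the first relation, $M_k$ is constant modulo ${\cal U}_{k+1}$, so $\delta_jM_k\in{\cal U}_{k+1}$ for all $j$. The second relation now gives $[{\cal U}_k,{\cal U}_k]\subset{\cal U}_{k+1}$. Thus ${\cal U}_1$ is a solvable Lie algebra.

On the other hand, the Galois group has dimension three, so three entries of $\Gamma$ are algebraically independent over $\mathbb K$ \cite{vdPS}. The derivations that kill $r$ therefore give matrices $M(\delta)=\Gamma^{-1}\delta\Gamma$ spanning $\mathfrak{sl}_2(\mathbb F)$, which is not solvable. This contradiction proves the lemma. $\square$

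\end{document}
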